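\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\W{{\mathcal{W}}}

\title{Wahl singularities on del Pezzo surfaces via adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
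Urz\'ua and Z\'u\~niga classified the Wahl singularities on degenerations of del Pezzo surfaces by means of marked Wahl chains and their marked surfaces. We give a short proof of their theorem. A general deformation that keeps one Wahl singularity and smooths the others has ample anticanonical class. On the minimal resolution $X$ of the deformed surface, with exceptional chain $E$, the divisor $-(K_X+E)$ is nef of arithmetic genus zero, and adjunction produces a ruling whose fibers display the marking. In particular, a del Pezzo surface whose only singular point is Wahl is itself a blow-up of a marked surface, apart from one family in degree $5$ that comes from the Veronese surface.
\end{abstract}

\maketitle

%----------------------------------------------------------------------------
\section{Introduction}\label{s1}

A Wahl singularity is a complex cyclic quotient singularity $\frac{1}{n^2}(1,na-1)$ with $0<a<n$ coprime. Its minimal resolution has a chain of exceptional curves with self-intersections $-e_1,\ldots,-e_r$, and $[e_1,\ldots,e_r]$ is called a Wahl chain. Suppose that $W_t\rightsquigarrow W$ is a $\Q$-Gorenstein degeneration, over a disk $\D$, of nonsingular del Pezzo surfaces of degree $\ell$ to a projective surface $W$ whose singular points are all Wahl. Then $K_W^2=\ell$, and $-K_W$ is big by semicontinuity, although it need not be nef.

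\begin{question}\label{question}
Which Wahl singularities occur for a given $\ell$? What does $W$ become when all its singular points but one are smoothed?
\end{question}

For $\ell=9$ the answer is given by the Markov equation, after Manetti \cite{Ma91} and Hacking--Prokhorov \cite{HP10}. Urz\'ua and Z\'u\~niga \cite{UZ25} posed and answered Question \ref{question} in every degree. The purpose of this paper is to give a simpler proof of their main theorem. Related later work includes degenerations of Hirzebruch surfaces \cite{Z26}, cluster type structures on Fano degenerations \cite{MZ26}, and a symplectic counterpart of the degree $9$ picture \cite{ABEHS}.

We first recall the definitions of \cite{UZ25}. A \emph{zero continued fraction} is a sequence $[k_1,\ldots,k_s]$ such that some fiber of a $\P^1$-fibration is a chain with self-intersections $-k_1,\ldots,-k_s$. These are $[0]$, $[1,1]$, and their successive blow-ups $[1,2,1]$, $[2,1,2]$, and so on.

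\begin{definition}\label{def:marking}
A \emph{marking} of a Wahl chain $[e_1,\ldots,e_r]$ is a sequence
$$[k_1,\ldots,k_{i-1},\underline{e_i},k_{i+1},\ldots,k_r],\qquad k_j\leq e_j,$$
in which each of the \emph{sides} $[k_1,\ldots,k_{i-1}]$ and $[k_{i+1},\ldots,k_r]$ is empty or a zero continued fraction. An empty side has \emph{weight} $0$. A nonempty side has weight $-1+\sum(e_j-k_j)$, where the sum runs over that side. If the two weights are $\lambda_1,\lambda_2$, the \emph{degree} of the marking is $9-\lambda_1-\lambda_2$. The chain is \emph{del Pezzo of degree} $\ell\geq1$ if it has a marking of degree $\ell$.
\end{definition}

Types (I) and (II) of \cite{UZ25} are the cases $i\in\{1,r\}$ and $1<i<r$. We will not need to separate them.

\begin{definition}\label{def:marked}
Fix a marking, and let $E_i$ be the negative section of $\F_{e_i}$. For each nonempty side take a different fiber, and blow up over it, away from $E_i$, until it realizes that side. This gives a chain $E_1,\ldots,E_r$ with $E_j^2=-k_j$ for $j\neq i$. For each $j\neq i$, blow up $e_j-k_j$ distinct points of $E_j$ that are not nodes of the chain. Contracting the resulting Wahl chain gives a \emph{marked surface} $W_{*m}$.

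A \emph{residual surface} is obtained from $\P^2$ by blowing up five distinct points of a line and contracting the proper transform of the line.
\end{definition}

For instance, the marking $[\underline4]$ has degree $9$ and gives $\P(1,1,4)$. We write $\Bl_u$ for a blow-up at $u$ distinct nonsingular points.

\begin{theorem}[{\cite[Theorem 1.5]{UZ25}}]\label{main}
Let $W$ be a projective surface whose singularities are Wahl, with $\ell=K_W^2>0$ and $-K_W$ big, and let $P\in W$ be a singular point. Then there is a $\Q$-Gorenstein deformation $W_t\rightsquigarrow W$ over $\D$, trivial near $P$, for which one of the following holds.
\begin{itemize}
\item[(a)] The Wahl chain of $P$ has a marking of degree $\ell'\geq\ell$ such that every $W_t$ with $t\neq0$ is of the form $\Bl_{\ell'-\ell}(W_{*m})$ for that marking.
\item[(b)] $P$ is of type $\frac14(1,1)$, $\ell=5$, and every $W_t$ with $t\neq0$ is a residual surface.
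\end{itemize}
In particular, a Wahl singularity on a degeneration of del Pezzo surfaces of degree $\ell$ has a del Pezzo Wahl chain of degree at least $\ell$.
\end{theorem}

The converse of the last assertion is Corollary \ref{converse}.

The proof in \cite[Section 6]{UZ25}, which is the only one we know of, starts from Manetti's ruling with a section of most negative self-intersection. It lists seven possible positions of the Wahl chain relative to that ruling, and reduces them by deformations and changes of ruling. It then simplifies the singular fibers by an inductive sequence of further deformations, using an algorithm from \cite{PPSU18}.

We deform first, and only once. This removes the negative curves that cause the list of positions and the complicated fibers, and it splits Theorem \ref{main} into two statements.

\begin{theorem}\label{classification}
Let $W_*$ be a projective surface with $-K_{W_*}$ ample and exactly one singular point, which is Wahl. Then $W_*$ is a residual surface, or $W_*\simeq\Bl_u(W_{*m})$ for some $u\geq0$ and some marked surface of degree $K_{W_*}^2+u$.
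\end{theorem}

\begin{theorem}\label{deformation}
Let $P\in W$ be as in Theorem \ref{main}. There is a $\Q$-Gorenstein deformation $W_t\rightsquigarrow W$ over $\D$, trivial near $P$, such that for $t\neq0$ the surface $W_t$ has no other singular point and $-K_{W_t}$ is ample.
\end{theorem}

Both proofs rest on the divisor
$$M=-(K_X+E),$$
where $X$ is the minimal resolution of a surface with one Wahl singularity and $E$ is the reduced exceptional chain. It has arithmetic genus $0$ and moves in a linear system. Because it moves, a negative curve outside $E$ survives a general deformation only if it is a $(-1)$-curve. This gives Theorem \ref{deformation}. Once the other curves are gone, $M$ is nef, and one application of the cone theorem leads to a ruling whose fibers meet $E$ once, or to the residual surface. The marking is read off from the reducible fibers. This gives Theorem \ref{classification}.

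Several ingredients come from earlier work. That $M$ moves is also the starting point of \cite[Section 6]{UZ25}, which follows \cite{Ma91}. Contracting the $(-1)$-curves orthogonal to a nef divisor is classical adjunction theory. Nakayama \cite{Nak07} used it to classify log del Pezzo surfaces of index two, and for the chain $[4]$ Theorem \ref{classification} is contained in \cite{AN06,Nak07}; see also \cite{CP17}. The vanishing in Lemma \ref{obstruction} adapts the use of an anticanonical section in \cite{Ma91,HP10}. Its consequence is analogous to the absence of interior $(-2)$-curves on a generic anticanonical pair \cite{GHK15,Fri15}. Openness of versality is used to produce one-parameter degenerations in a similar way in \cite[Section 2]{Z26}. No result of \cite{UZ25} is used in our proofs.

\tableofcontents

\subsubsection*{Notation}
\begin{itemize}
\item[] Curves are reduced and irreducible. A curve $C$ is \emph{negative} if $C^2<0$.
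\item[] $W_*$ is a projective surface with exactly one singular point, which is Wahl, such that $\ell=K_{W_*}^2>0$ and $-K_{W_*}$ is big. It is \emph{del Pezzo} if $-K_{W_*}$ is ample.
\item[] $\phi\colon X\to W_*$ is the minimal resolution, and $E=E_1+\cdots+E_r$ is its exceptional chain, with $E_j^2=-e_j$.
\item[] $K=K_X$ and $M=-(K+E)$.
\end{itemize}

%----------------------------------------------------------------------------
\section{The divisor $-(K+E)$}\label{s2}

We use the well-known numerical properties of a Wahl singularity:
\begin{equation}\label{wahl}
\sum_{j=1}^r e_j=3r+1,\qquad K^2=K_{W_*}^2-r,\qquad \phi^*K_{W_*}=K+\sum_{j=1}^r c_jE_j,
\end{equation}
where $0<c_j<1$. They follow from the recursive description of Wahl chains in \cite[Proposition 3.11]{KSB88}. Adjunction gives $M\cdot E_j=2-E_j\cdot(E-E_j)$. Thus $M\cdot E=2$, and
\begin{equation}\label{ends}
M\cdot E_1=M\cdot E_r=1\ \text{ if } r\geq2,\qquad M\cdot E_j=0\ \text{ if }1<j<r.
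\end{equation}

\begin{lemma}\label{moves}
The surface $X$ is rational, and
$$(K+M)\cdot M=-2,\qquad M^2=\ell-1,\qquad h^0(M)\geq\ell+1\geq2.$$
\end{lemma}

\begin{proof}
By \eqref{wahl}, $-K$ is big. As $X\neq\P^2$, it has a $\P^1$-fibration over a curve of some genus $q$. If $q\geq1$, the $E_j$ are vertical. Then $\rho(X)\geq r+2$ and $\ell=K^2+r=10-8q-\rho(X)+r\leq0$, a contradiction. So $X$ is rational.

We have $(K+M)\cdot M=-E\cdot M=-2$. By \eqref{wahl}, $K\cdot E=r+1$. Hence $-K\cdot M=\ell+1$, $M^2=\ell-1$, and $\chi(M)=\ell+1$. Finally $h^2(M)=h^0(2K+E)\leq h^0(2K_{W_*})=0$.
\end{proof}

\begin{proposition}\label{nef}
The surface $W_*$ is del Pezzo if and only if
\begin{equation}\tag{$*$}\label{star}
\text{every negative curve of $X$ not contained in $E$ is a $(-1)$-curve.}
\end{equation}
In that case $M$ is nef.
\end{proposition}

\begin{proof}
If $W_*$ is del Pezzo and $C\not\subset E$ is a curve, then $K\cdot C\leq\phi^*K_{W_*}\cdot C<0$. This gives \eqref{star}.

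Now assume \eqref{star}, and suppose that $M\cdot C<0$ for a curve $C$. Then $C$ is negative and is a fixed component of $|M|$, so $h^0(M-C)\geq2$. Since $M\cdot E_j\geq0$ for all $j$, the curve $C$ is a $(-1)$-curve. We have $h^2(C-M)=h^0(-E-C)=0$, so Riemann--Roch gives
$$h^0(C-M)\geq1+\tfrac12\,C\cdot(C-K)+\tfrac12\,M\cdot(M+K)-M\cdot C=1-M\cdot C+\tfrac12(0-2)=-M\cdot C>0.$$
Thus both $M-C$ and $C-M$ are effective, and $M\sim C$. This contradicts $h^0(M-C)\geq2$. Therefore $M$ is nef.

For any curve $C\not\subset E$ we now have
$$-\phi^*K_{W_*}\cdot C=M\cdot C+\sum_j(1-c_j)\,E_j\cdot C\geq0.$$
Equality would force $M\cdot C=E\cdot C=0$, and so $K\cdot C=0$. It would also force $C^2<0$ by the Hodge index theorem, against \eqref{star}. Since $\ell>0$, the Nakai--Moishezon criterion shows that $-K_{W_*}$ is ample.
\end{proof}

%----------------------------------------------------------------------------
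\section{Del Pezzo surfaces with one Wahl singularity}\label{s3}

A \emph{ruling} of a nonsingular projective rational surface is a morphism to $\P^1$ with general fiber $\P^1$. We identify it with the class $F$ of a fiber. The following facts are standard.
\begin{itemize}
\item[(R1)] A nef class $F$ with $F^2=0$ and canonical degree $-2$ is a ruling.
\item[(R2)] Any proper subset of the components of a fiber is negative definite. In particular, if two $(-1)$-curves of a fiber meet, they form the whole fiber.
\item[(R3)] If $S$ is a section with $S^2=-e<0$, then successive contractions of vertical $(-1)$-curves disjoint from $S$ lead to $\F_e$.
\end{itemize}
We also use the cone theorem \cite[Theorems 1.24 and 1.28]{KM98} in the following form. If $N$ is a nef divisor on a nonsingular projective surface $Y$ and $K_Y+N$ is not nef, then $(K_Y+N)\cdot R<0$ for a curve $R$ which is a $(-1)$-curve, a fiber of a $\P^1$-bundle structure on $Y$, or a line in $Y=\P^2$.

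\begin{proposition}\label{ruling}
If $W_*$ is del Pezzo and not residual, then $X$ has a ruling $F$ with $F\cdot E=1$.
\end{proposition}

\begin{proof}
Any ruling satisfies $F\cdot E=2-F\cdot M$, so we look for one with $F\cdot M=1$. Contract $(-1)$-curves of degree $0$ with respect to $M$, or to its image, for as long as possible. We obtain $\pi\colon X\to Y$ and $M=\pi^*N$, where $N$ is nef by Proposition \ref{nef} and is positive on every $(-1)$-curve of $Y$. Since
\begin{equation}\label{genus0}
(K_Y+N)\cdot N=(K+M)\cdot M=-2,
\end{equation}
the divisor $K_Y+N$ is not nef. The curve $R$ given by the cone theorem cannot be a $(-1)$-curve. This leaves two cases.

\smallskip
\emph{Case 1: $Y=\P^2$ and $N$ is a line or a conic.} If $N$ is a line, let $F$ be given by the pencil of lines through a point blown up by $\pi$. Then $F\cdot M=1$.

If $N$ is a conic, then $M$ is divisible by $2$, so $r=1$ by \eqref{ends}. The image $\pi_*E\sim-K_Y-N$ is a line. By \eqref{star}, each $\pi$-exceptional curve $\Gamma$ is a $(-1)$-curve, and $E\cdot\Gamma=1-M\cdot\Gamma=1$. So $\pi$ blows up distinct points of that line, and there are five of them because $E^2=-4$. Thus $W_*$ is residual, which we excluded.

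\smallskip
\emph{Case 2: $Y$ is a Hirzebruch surface with fiber $R$, and $N\cdot R\leq1$.} If $N\cdot R=1$, take $F=\pi^*R$. Otherwise $N$ is a multiple of $R$, and $N\sim R$ by \eqref{genus0}. Then $M$ is itself a ruling and $\ell=1$. Sections and fibers below refer to $M$.

If $r\geq2$, then $E_1$ and $E_r$ are sections by \eqref{ends}. Apply (R3) to $E_r$. Each contraction raises the self-intersection of the section $E_1$ by $0$ or $1$. This number is negative on $X$ and positive on $\F_{e_r}$, so it is $0$ on some intermediate surface. There the image of $E_1$ is a ruling by (R1), and its pull-back $F$ satisfies $F\cdot M=1$.

If $r=1$, then $M\cdot E=2$, so $E$ is neither a section nor vertical. There is a section $S$ with $S^2\leq0$, since $Y$ has one. If $S^2=0$, take $F=S$. Otherwise choose a reducible fiber, which exists because $K^2=0$, and let $\Gamma$ be its component that meets $S$. Both $S$ and $\Gamma$ are $(-1)$-curves by \eqref{star}, and we take $F=S+\Gamma$. In either case $F$ is a ruling by (R1), and $F\cdot M=1$.
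\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that $W_*$ is not residual, and let $F$ be a ruling with $F\cdot E=1$. One component $E_i$ is a section, and the others are vertical. The chains $E_1+\cdots+E_{i-1}$ and $E_{i+1}+\cdots+E_r$, when nonempty, lie in different fibers, because they meet $E_i$ at different points. By \eqref{star}, every other component of a reducible fiber is a $(-1)$-curve $\Gamma$. Since $M$ is nef, $E\cdot\Gamma=1-M\cdot\Gamma\leq1$.

Consider a fiber containing one of the two chains. Its $(-1)$-curves are pairwise disjoint by (R2). As the fiber is connected, each of them meets the chain, and so meets $E$ transversally at exactly one point. Let $d_j$ be the number of those that meet $E_j$. After contracting them, the chain is the whole fiber. Hence the numbers $k_j=e_j-d_j$ form a zero continued fraction. This defines a marking with central entry $\underline{e_i}$.

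By (R2), any other reducible fiber is a pair of $(-1)$-curves, exactly one of which is disjoint from $E$. Contract that one in each such fiber, say $u$ curves in all. By the previous paragraph and (R3), the resulting surface is built from $\F_{e_i}$ as in Definition \ref{def:marked}. Thus $W_*\simeq\Bl_u(W_{*m})$.

In that construction, a side of length $s$ and weight $\lambda$ takes $s+\lambda$ blow-ups. So \eqref{wahl} gives, for any marked surface,
\begin{equation}\label{degree}
K_{W_{*m}}^2=8-(r-1+\lambda_1+\lambda_2)+r=9-\lambda_1-\lambda_2.
\end{equation}
Therefore our marking has degree $\ell+u$.
\end{proof}

\begin{remark}
For $\ell\geq2$, the pair $(Y,N)$ in Proposition \ref{ruling} defines a surface of minimal degree $\ell-1$ in $\P^{\ell}$, namely a plane, a scroll, or the Veronese surface. The ruling $F$ comes from a pencil of lines on it. The residual surfaces are exceptional because the Veronese surface contains no line.
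\end{remark}

\begin{remark}
For $\ell\geq4$ the ruling is unique. Indeed, two distinct rulings with $F\cdot M=F'\cdot M=1$ would give $2(\ell-1)\leq(F+F')^2M^2\leq4$ by the Hodge index theorem. So the marking is an invariant of the surface in these degrees. It was suggested in \cite[Section 5]{UZ25} that different markings might give the same surface only in low degree.
\end{remark}

%----------------------------------------------------------------------------
\section{Deformations}\label{s4}

\subsection{Removing negative curves}

First-order deformations of the pair $(X,E)$ are classified by $H^1(T_X(-\log E))$. For a quotient singularity one has $\phi_*T_X(-\log E)=T_{W_*}$ and $R^1\phi_*T_X(-\log E)=0$; see \cite[Section 2]{LP07}. So simultaneous resolution identifies this space with the space $H^1(T_{W_*})$ of locally trivial first-order deformations of $W_*$.

\begin{lemma}\label{obstruction}
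Let $C\not\subset E$ be a negative curve of $X$ that extends to every first-order deformation of $(X,E)$. Then $C$ is a $(-1)$-curve.
\end{lemma}

\begin{proof}
Suppose not. Then $K\cdot C\geq0$, so $M\cdot C\leq0$ and $h^0(\O_C(M))\leq1$. By Lemma \ref{moves}, $M-C$ is effective. Serre duality and the rationality of $X$ give
$$h^2(T_X(-E-C))=h^0(\Omega^1_X(C-M))\leq h^0(\Omega_X^1)=0.$$
Let $\nu\colon T_X(-\log E)\to\O_C(C)$ be the natural map to the normal sheaf of $C$. Its kernel contains $T_X(-E-C)$, with quotient supported on $E\cup C$. Hence $H^2(\ker\nu)=0$. Its cokernel has finite support. It follows that
$$H^1(T_X(-\log E))\longrightarrow H^1(\O_C(C))$$
is surjective. This map sends a first-order deformation to the obstruction to extending $C$, so it is zero by hypothesis. Thus $H^1(\O_C(C))=0$, which contradicts $\chi(\O_C(C))=\frac12(C^2-K\cdot C)<0$.
\end{proof}

The next lemma collects what we need from general deformation theory.

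\begin{lemma}\label{family}
Let $P\in W$ be as in Theorem \ref{main}. There are a projective $\Q$-Gorenstein deformation $f\colon\W\to B$ of $W=W_0$ over a ball, trivial near $P$, and a closed analytic subset $\Delta\subsetneq B$, such that for every $b\notin\Delta$:
\begin{itemize}
\item[(1)] $P$ is the only singular point of $W_b$, $K_{W_b}^2=\ell$, and $-K_{W_b}$ is big;
\item[(2)] the Kodaira--Spencer map $T_bB\to H^1(T_{W_b})$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the base of the semiuniversal deformation of $W$, and let $D_Q$ be that of a singular point $Q\in W$. We use three known results.
\begin{itemize}
\item These families are versal at all points near the origin \cite{Gra74,Bin80}.
\item A projective log canonical surface with big anticanonical class has no local-to-global obstructions \cite[Proposition 3.1]{HP10}. That is, the map $\sigma=(\sigma_Q)\colon D\to\prod_QD_Q$ is smooth.
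\item The $\Q$-Gorenstein deformations of a Wahl singularity $Q$ form a nonsingular curve $D_Q'$, which is an irreducible component of $D_Q$. The fibers over $D_Q'\setminus\{0\}$ are nonsingular \cite[Section 3]{KSB88}.
\end{itemize}
Let $B$ be a small ball in the manifold $\sigma^{-1}(\{0\}\times\prod_{Q\neq P}D'_Q)$. Let $\Delta$ be the locus where $\sigma_Q=0$ for some $Q\neq P$. Since $h^2(\O_W)=h^0(K_W)=0$, an ample line bundle on $W$ extends to a relatively ample line bundle $\mathcal H$. The numbers $K_{W_b}^2>0$ and $-K_{W_b}\cdot\mathcal H>0$ do not depend on $b$, and (1) follows.

By versality, $D_Q$ is nonsingular at points with nonsingular fiber, so it agrees with $D'_Q$ along $D'_Q\setminus\{0\}$. Hence $B=\sigma_P^{-1}(0)$ near any $b\notin\Delta$. By versality at $b$, a locally trivial first-order deformation of $W_b$ is induced by some $v\in T_bD$. As it is trivial at $P$, we have $d\sigma_P(v)=0$. So $v\in T_bB$, which proves (2).
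\end{proof}

\begin{proof}[Proof of Theorem \ref{deformation}]
Take the family of Lemma \ref{family}, and resolve $P$ simultaneously over a small ball $U\subset B\setminus\Delta$. We get a smooth family $\mathcal X\to U$ whose fibers $X_b$ are rational, by Lemma \ref{moves}. So $\Pic(\mathcal X)\simeq H^2(\mathcal X,\Z)\simeq\Pic(X_b)$ for every $b\in U$, and this group is countable. Choose $b$ outside the countably many proper analytic subsets of $U$ on which $h^0$ of one of these line bundles jumps. By Grauert's base change theorem, every curve of $X_b$ extends over a neighborhood of $b$. By Lemma \ref{family}(2), it then extends to every first-order deformation of $(X_b,E)$. Lemma \ref{obstruction} gives \eqref{star}, and so $W_b$ is del Pezzo by Proposition \ref{nef}.

Ampleness now holds outside a proper analytic subset of $B$. Indeed, take $m>0$ such that $\mathcal L=\O(-mK_{\W})\otimes\mathcal H^{-1}$ is a line bundle whose restriction to $W_b$ is globally generated and has $H^1=0$. The support of the cokernel of $f^*f_*\mathcal L\to\mathcal L$ misses $W_b$, so its image is a closed analytic subset $Z\subsetneq B$. Over $B\setminus Z$ the bundle $\mathcal L\otimes\mathcal H$ is ample on the fibers. We pull back the family by a map $(\D,0)\to(B,0)$ that sends $\D\setminus\{0\}$ to the complement of $Z\cup\Delta$.
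\end{proof}

\subsection{Degenerations of marked surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
Take the deformation of Theorem \ref{deformation}. By Theorem \ref{classification}, each $W_t$ with $t\neq0$ is residual or of the form $\Bl_{\ell'-\ell}(W_{*m})$. The last assertion of the theorem follows, because the chain $[4]$ is del Pezzo of degree $9$. It remains to see that one marking works for all $t\neq0$.

Pass to the universal cover $T$ of $\D\setminus\{0\}$, and identify the groups $\Pic(X_t)$ for $t\in T$. For a class $\Gamma$, let $T_\Gamma$ be the set of $t$ for which $\Gamma$ is the class of a $(-1)$-curve. It is open, since $(-1)$-curves are stable under small deformations \cite{Kod63}. It is also closed. Indeed, at a point $t$ of its closure $\Gamma$ is effective, so $C\cdot\Gamma<0$ for some negative curve $C\subset X_t$. As $\Gamma\cdot E_j\geq0$ for all $j$, this is a $(-1)$-curve by \eqref{star}. Then $T_C$ meets $T_\Gamma$, and at a common point $C\cdot\Gamma<0$ forces $C=\Gamma$. Hence the classes of the negative curves of $X_t$ do not depend on $t$.

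If (b) fails, some $X_t$ has a ruling $F$ with $F\cdot E=1$. On any other fiber $F$ is effective by Riemann--Roch, since $K-F$ has negative degree on the nef class $M$. It is nonnegative on all negative curves, so it is nef, and it is a ruling by (R1). The marking in the proof of Theorem \ref{classification} depends only on $F$ and on the classes of the negative curves. This gives (a).
\end{proof}

\begin{remark}
In \cite{UZ25} the last points blown up in Definition \ref{def:marked} are taken to be general. We can arrange that the family of Theorem \ref{main} contains a surface whose points avoid any prescribed proper closed set of configurations. For $b\notin Z\cup\Delta$, Lemma \ref{family}(2) says that $B$ maps submersively at $b$ to the space of locally trivial deformations of $W_b$. So any small displacement of the points gives a fiber $W_{b'}$ with $b'\notin Z\cup\Delta$. A line through $0$ and $b'$ meets $Z\cup\Delta$ in a discrete subset of $B$. We may take as $\D$ a simply connected domain of that line in $B$ that contains $0$ and $b'$ and meets $Z\cup\Delta$ at most at $0$.
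\end{remark}

\begin{corollary}[{\cite[Section 6]{UZ25}}]\label{converse}
Let $1\leq\ell\leq9$. A Wahl singularity occurs on a $\Q$-Gorenstein degeneration, with only Wahl singularities, of nonsingular del Pezzo surfaces of degree $\ell$ if and only if its chain is del Pezzo of some degree $\ell'\geq\ell$.
\end{corollary}

\begin{proof}
Necessity is part of Theorem \ref{main}. Conversely, let $W=\Bl_{\ell'-\ell}(W_{*m})$ for a marking of degree $\ell'$. Then $K_W^2=\ell>0$ by \eqref{degree}. The pull-back of $-K_W$ has degree $2-c_i>0$ on the ruling, so $-K_W$ is big. Theorem \ref{deformation} gives a del Pezzo surface of degree $\ell$ with the same singularity. It has a $\Q$-Gorenstein smoothing by \cite[Proposition 3.1]{HP10}, and the nearby fibers are del Pezzo because ampleness is open.
\end{proof}

\begin{example}
Let $S$ and $G$ be the negative section and a fiber of $\F_d$, with $d\geq2$. Blow up four distinct points of $G\setminus S$, and contract the proper transform $E$ of $G$. This is a surface $W_*$ with chain $[4]$ and $\ell=5$. The divisor $M$ is the pull-back of $2S+(d+1)G$, so $M\cdot S=1-d<0$ and $W_*$ is not del Pezzo. Moreover, $M$ is divisible by $2$ exactly when $d$ is odd, and divisibility is preserved by locally trivial deformations. Thus Theorem \ref{main} deforms $W_*$ to $\Bl_4(\P(1,1,4))$ when $d$ is even, and to a residual surface when $d$ is odd.
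\end{example}

%----------------------------------------------------------------------------
\end{document}
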